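\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{teoNon}{Theorem}
\theoremstyle{definition}
\newtheorem{os}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}

\title{A short proof of maximal regularity for parabolic operators in the half-space with boundary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Metafune, Negro and Spina proved that the operator
\[
\mathcal L=y^{\alpha_1}\operatorname{Tr}(QD^2_x)+2y^{\frac{\alpha_1+\alpha_2}{2}}q\cdot\nabla_xD_y+\gamma y^{\alpha_2}D_{yy}+cy^{\alpha_2-1}D_y,
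\]
defined on a weighted Sobolev space with a Neumann condition, generates a bounded analytic semigroup with maximal regularity in $L^p(\R^{N+1}_+;y^m\,dx\,dy)$. We give a short proof. After a Fourier transform in $x$, a Riccati equation splits the resolvent equation into two first order equations, whose solutions are bounded pointwise by the maximal function in the variable $\log y$. Neither quadratic forms nor heat kernels are needed, and the original restrictions $\alpha_2<2$, $\alpha_2-\alpha_1<2$ can be dropped.
\end{abstract}

\section{Introduction}

The subject of this note is the $L^p$ theory of the operator
\[
\mathcal L=y^{\alpha_1}\operatorname{Tr}(QD^2_x)+2y^{\frac{\alpha_1+\alpha_2}{2}}q\cdot\nabla_xD_y+\gamma y^{\alpha_2}D_{yy}+cy^{\alpha_2-1}D_y
\]
on $\R^{N+1}_+=\R^N\times(0,\infty)$. The entries of $Q$ and $q$ and the numbers $\gamma,c$ are real constants, and $Q\xi\cdot\xi+2(q\cdot\xi)t+\gamma t^2$ is positive definite in $(\xi,t)\in\R^N\times\R$. We work in $L^p_m=L^p(\R^{N+1}_+;y^m\,dx\,dy)$ with $1<p<\infty$.

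To describe the domain, let $\lambda\neq0$ and let $\mathcal T$ be the finite list of operators
\begin{equation}\label{list}
\begin{gathered}
\lambda,\qquad |\lambda|^{\frac12}y^{\frac{\alpha_1}2}D_{x_j},\qquad |\lambda|^{\frac12}y^{\frac{\alpha_2}2}D_y,\\
y^{\alpha_1}D_{x_jx_k},\qquad y^{\frac{\alpha_1+\alpha_2}2}D_{x_jy},\qquad y^{\alpha_2}D_{yy},\qquad y^{\alpha_2-1}D_y .
\end{gathered}
\end{equation}
Then
\[
W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m)=\{u\in W^{2,p}_{loc}(\R^{N+1}_+):\ Tu\in L^p_m\text{ for every }T\in\mathcal T\}
\]
is a Banach space under the norm $\sum_T\|Tu\|_{L^p_m}$. Different values of $\lambda$ give equivalent norms. The last operator in the list encodes the Neumann condition, see \cite{MNS-Sobolev}. We shall prove the following statement.

\begin{teoNon}
Let $\alpha_1,\alpha_2\in\R$ and assume that
\begin{equation}\label{hyp}
\alpha_1^-<\frac{m+1}{p}<\frac c\gamma+1-\alpha_2 .
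\end{equation}
Then $\mathcal L$, with domain $W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m)$, is the generator of a bounded analytic semigroup on $L^p_m$, and this semigroup has maximal regularity.
\end{teoNon}

When $\alpha_2<2$ and $\alpha_2-\alpha_1<2$, this is the main theorem of Metafune, Negro and Spina \cite{MNS}. These two restrictions play no role below, so we have omitted them.

\medskip
The theorem came at the end of a series of papers by the same authors. They treated $\Delta_x+D_{yy}+cy^{-1}D_y$ in \cite{MNS-Caffarelli}, operators on the half-line in \cite{MNS-Halfline}, the case $q=0$ in \cite{MNS-Unified}, and mixed derivatives with $\alpha_1=\alpha_2=0$ in \cite{MNS-Singular}. Negro \cite{Negro} later added Dirichlet and oblique derivative conditions. Other methods, which allow rough coefficients, are available for particular exponents: see \cite{DP} for $\alpha_1=\alpha_2=0$, \cite{DPT} for the Dirichlet problem with $\alpha_1=\alpha_2\in(0,2)$, and \cite{DR,KR} for the borderline pairs $(\alpha_1,\alpha_2)=(2,2)$ and $(0,2)$.

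The only earlier proof known to us for general exponents and $q\ne0$ is the original one. It reduces the problem to $\alpha_1=\alpha_2$, builds one-dimensional semigroups from quadratic forms, and proves Gaussian bounds for complex times after a gauge transformation. It then finds the one-dimensional domains by the method of continuity and extrapolates from an $L^2$ theory in the half-space. Several of these steps rely on \cite{MNS-Sobolev,MNS-Caffarelli,MNS-Halfline,MNS-Unified,MNS-Singular}. We use none of these steps and no result from those papers.

\medskip
Our argument runs as follows. The Fourier transform in $x$ turns $\lambda-\mathcal L$ into
\[
A_\lambda(\xi)=\lambda+y^{\alpha_1}Q\xi\cdot\xi-2iy^{\frac{\alpha_1+\alpha_2}2}(q\cdot\xi)D_y-\gamma y^{\alpha_2}D_{yy}-cy^{\alpha_2-1}D_y .
\]
In the variable $s=\log y$, and up to a positive factor, this operator has the form $-D_s^2-bD_s+V$. If $w$ solves the Riccati equation $w'+bw+w^2=V$, then
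\begin{equation}\label{factor}
-D_s^2-bD_s+V=(D_s+b+w)(w-D_s).
\end{equation}
We invert the first factor by integrating from $-\infty$ and the second by integrating from $+\infty$. The upper bound in \eqref{hyp} controls the first integral, and the lower bound controls the second. For a suitable $w$, each integral is dominated by the Hardy--Littlewood maximal function, uniformly in $\lambda$ and $\xi$. The resulting pointwise estimate contains all the information needed for generation, for the domain and for maximal regularity.

We keep from \cite{MNS} the general plan of applying an operator-valued multiplier theorem in $\xi$, and the use of the resolvent identity to differentiate the multipliers \cite[Lemma 4.2]{MNS}. The other devices are classical. An operator version of \eqref{factor} for elliptic equations in a half-space appears in \cite{MM}, the logarithmic variable is used for related equations in \cite{KR}, and the angle in Lemma \ref{kernel} is a variant of Pr\"ufer's \cite{Prufer}. Deriving $\mathcal R$-boundedness from a maximal function bound is standard, see \cite{KW}. Our contribution is the pair of uniform estimates of Section \ref{sec-riccati} and their application to $\mathcal L$.

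\medskip
Section \ref{sec-riccati} deals with the Riccati equation, and Section \ref{sec-1d} inverts $A_\lambda(\xi)$. Section \ref{sec-mult} checks the multiplier conditions, and Section \ref{sec-L} concludes the proof. Appendix A states the general theorems of harmonic analysis that we quote, and Appendix B proves a density lemma.

\bigskip
\noindent\textbf{Notation.} We put $\alpha^-=\max\{-\alpha,0\}$, $\Lambda=\{\lambda\in\C\setminus\{0\}:\Rp\lambda\ge0\}$ and $W=W^{2,p}_{\mathcal N}(\alpha_1,\alpha_2,m)$. Dividing $\mathcal L$ by $\gamma$, we assume from now on that $\gamma=1$. We also take $N\geq1$; for $N=0$ see Remark \ref{N0}. The positive constants $C,\delta$ may change from line to line and never depend on $\lambda$ or $\xi$.

Functions of $y>0$ are also regarded as functions of $s=\log y\in\R$. A prime denotes $D_s=yD_y$. The space $L^p(\R)$ and the centred Hardy--Littlewood maximal operator $\M$ always refer to the variable $s$.

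\section{The 1-dimensional equation $w'+bw+w^2=V$}\label{sec-riccati}

Set
\[
\theta=\frac{m+1}p,\qquad \eps=\min\{\theta,\ \theta+\alpha_1,\ c+1-\alpha_2-\theta\},
\]
so that \eqref{hyp} means $\eps>0$. Fix $\lambda\in\Lambda$ and $\xi\in\R^N\setminus\{0\}$, and define
\begin{gather*}
\eta=y^{1+\frac{\alpha_1-\alpha_2}2}\xi,\qquad b=c-1+2i\,q\cdot\eta,\qquad V=\lambda y^{2-\alpha_2}+Q\eta\cdot\eta,\\
h=\big(|\lambda|y^{2-\alpha_2}+|\eta|^2\big)^{\frac12},\qquad \rho=y^{\theta+\alpha_2-2}.
\end{gather*}
Since $y^2D_{yy}u=u''-u'$, we have
\begin{equation}\label{log}
y^{2-\alpha_2}A_\lambda(\xi)u=-u''-bu'+Vu .
\end{equation}
Clearly $|V|\le Ch^2$, $|b|\le C(1+h)$ and $|h'|\le Ch$. In particular, $h(r)\le Ch(s)$ whenever $|r-s|\le1$.

Observe that $\rho h^2=|\lambda|y^\theta+|\xi|^2y^{\theta+\alpha_1}$. Hence the definition of $\eps$ gives
\[
\Rp b-\frac{\rho'}{\rho}\ge\eps,\qquad \frac{(\rho h^2)'}{\rho h^2}\ge\eps .
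\]
Given a continuous function $w$, put $E(r,s)=\exp\big(-\int_r^s(\eps+\Rp w)\big)$ for $r\le s$. Integrating the last two inequalities, we obtain
\begin{align}
\rho(s)\,\big|e^{-\int_r^s(b+w)}\big|&\le E(r,s)\,\rho(r),\label{forward}\\
(\rho h^2)(r)\,\big|e^{-\int_r^sw}\big|&\le E(r,s)\,(\rho h^2)(s).\label{backward}
\end{align}

\begin{lem}\label{riccati}
The equation $w'+bw+w^2=V$ has a solution $w\in C^1(\R;\C)$ such that
\begin{equation}\label{wbound}
\Rp w\ge0,\qquad |w(s)|\le Ch(s)^2\int_{-\infty}^sE(r,s)\,dr .
\end{equation}
\end{lem}

\begin{proof}
Since $w^2=2w\Rp w-|w|^2$, the equation can be written as
\begin{equation}\label{realcoef}
w'+(c-1+2\Rp w)\,w=H,\qquad H:=V-2i(q\cdot\eta)w+|w|^2 .
\end{equation}
Choose $\sigma\in(0,1]$ with $Q\eta\cdot\eta+2(q\cdot\eta)t+t^2\ge\sigma(|\eta|^2+t^2)$ for all $\eta$ and $t$. Taking $t=\Ip w$, we find
\begin{equation}\label{H}
\begin{aligned}
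\Rp H&\ge y^{2-\alpha_2}\Rp\lambda+\sigma(|\eta|^2+|w|^2)\ge0,\\
\Ip H&=y^{2-\alpha_2}\Ip\lambda-2(q\cdot\eta)\Rp w .
\end{aligned}
\end{equation}

Let $w=w_n$ be the solution with $w(-n)=0$, on its maximal interval of existence to the right of $-n$. The coefficient of $w$ in \eqref{realcoef} is real and $\Rp H\geq0$, so $\Rp w\ge0$. Thus $E(r,s)\le e^{-\eps(s-r)}$. Writing the equation as $w'+(b+w)w=V$, we also get
\[
w(s)=\int_{-n}^se^{-\int_r^s(b+w)}\,V(r)\,dr .
\]
We now use \eqref{forward}, the bound $|V|\le Ch^2$ and the fact that $\rho h^2$ is increasing, to obtain
\[
|w(s)|\le Ch(s)^2\int_{-n}^sE(r,s)\,dr\le \frac C\eps\,h(s)^2 .
\]
Therefore $w_n$ exists on $[-n,\infty)$, and $w_n$ and $w_n'$ are locally bounded uniformly in $n$. A subsequence converges locally uniformly to a solution on $\R$. This solution satisfies \eqref{wbound} by dominated convergence.
\end{proof}

From now on $w$ is this solution, and we set $K(r,s)=(1+h(s))E(r,s)$ for $r\le s$.

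\begin{lem}\label{kernel}
For every measurable $F\ge0$ and every $s\in\R$,
\begin{equation}\label{maximal}
\int_{-\infty}^sK(r,s)F(r)\,dr+\int_s^\infty K(s,r)F(r)\,dr\le C\,\M F(s).
\end{equation}
Moreover $(1+h)|w|\le Ch^2$.
\end{lem}

\begin{proof}
Let $\tau=\pm\sigma/(2+2|q|)$, with the sign chosen so that $\tau\Ip\lambda\ge0$, and put $J=\Rp w+\tau\Ip w$. We have $|2\tau(q\cdot\eta)\Rp w|\le\frac\sigma2(|\eta|^2+|w|^2)$ and $J^2\le2|w|^2$. So \eqref{realcoef} and \eqref{H} give
\[
J'+(c-1+2\Rp w)J=\Rp H+\tau\Ip H\ge|\tau|(h^2+|w|^2)\ge\frac{|\tau|}2(h^2+J^2).
\]
Since $2h|J|\le h^2+J^2$ and $\Rp w\ge0$, it follows that
\begin{align*}
\Big(\arctan\frac Jh\Big)'=\frac{hJ'-h'J}{h^2+J^2}
&\ge\frac{|\tau|}2h-\frac{hJ}{h^2+J^2}\Big(c-1+2\Rp w+\frac{h'}h\Big)\\
&\ge\frac{|\tau|}2h-\Rp w-C .
\end{align*}
The arctangent is bounded, and the values of $h$ on an interval of length one are comparable. Integration therefore yields
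\begin{equation}\label{growth}
\int_r^s\Rp w\ge\delta h(t)(s-r)-C\qquad\text{if } r\le t\le s\le r+1 .
\end{equation}

We claim that, for all $r\le s$ and for both choices $t=r$ and $t=s$,
\[
K(r,s)\le C\big(e^{-\eps(s-r)}+h(t)e^{-\delta h(t)(s-r)}\big).
\]
If $s-r\le1$, this follows from \eqref{growth}, $\Rp w\ge0$ and $h(s)\le Ch(t)$. If $s-r>1$, we apply \eqref{growth} on $[s-1,s]$ and use $\Rp w\ge0$ elsewhere. This gives
\[
K(r,s)\le C(1+h(s))e^{-\delta h(s)}e^{-\eps(s-r)}\le Ce^{-\eps(s-r)},
\]
and the claim is proved.

For fixed $s$, both kernels in \eqref{maximal} are thus bounded by $C\varphi(|s-r|)$, where $\varphi(z)=e^{-\eps z}+h(s)e^{-\delta h(s)z}$. This function is decreasing, and its integral over $(0,\infty)$ equals $\eps^{-1}+\delta^{-1}$. Hence \eqref{maximal} follows from the elementary inequality \eqref{majorant}. The last assertion follows from \eqref{wbound} and from \eqref{maximal} with $F=1$.
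\end{proof}

\section{The 1-dimensional operator $A_\lambda(\xi)$}\label{sec-1d}

Let $X=L^p(\R_+;y^m\,dy)$, so that $\|f\|_X=\|y^\theta f\|_{L^p(\R)}$ and $L^p_m=L^p(\R^N;X)$. Let $Y$ be the Banach space of all $u\in W^{2,p}_{loc}(\R_+)$ such that
\[
u,\quad y^{\alpha_1}u,\quad y^{\alpha_2-1}D_yu,\quad y^{\frac{\alpha_2}2}D_yu,\quad y^{\frac{\alpha_1+\alpha_2}2}D_yu,\quad y^{\alpha_2}D_{yy}u
\]
belong to $X$, normed by the sum of the six norms. For $T\in\mathcal T$, we write $T_\lambda(\xi)$ for the operator obtained by replacing each $D_{x_j}$ with $i\xi_j$. Both $T_\lambda(\xi)$ and $A_\lambda(\xi)$ are bounded from $Y$ to $X$.

Put $U=h^2|u|+(1+h)|u'|+|u''|$. By the definitions of $h$ and $\rho$, the function $\rho U$ is comparable, with absolute constants, to
\[
y^\theta\Big[\big(|\lambda|+|\xi|^2y^{\alpha_1}\big)|u|+\big(y^{\alpha_2-1}+|\lambda|^{\frac12}y^{\frac{\alpha_2}2}+|\xi|y^{\frac{\alpha_1+\alpha_2}2}\big)|D_yu|+y^{\alpha_2}|D_{yy}u|\Big].
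\]
Consequently, for $u\in W^{2,p}_{loc}(\R_+)$,
\begin{equation}\label{dictionary}
u\in Y\iff\rho U\in L^p(\R),\qquad\text{and}\qquad y^\theta|T_\lambda(\xi)u|\le C\rho U\quad(T\in\mathcal T).
\end{equation}

\begin{prop}\label{1d}
For $\lambda\in\Lambda$ and $\xi\ne0$, the operator $A_\lambda(\xi):Y\to X$ is invertible. For every $T\in\mathcal T$ and $f\in X$,
\begin{equation}\label{pointwise}
y^\theta\,|T_\lambda(\xi)A_\lambda(\xi)^{-1}f|\le C\,\M\M(y^\theta f)\qquad\text{almost everywhere.}
\end{equation}
\end{prop}

\begin{proof}
Put $g=y^{2-\alpha_2}f$ and $F=\rho|g|=y^\theta|f|\in L^p(\R)$. By \eqref{log} and \eqref{factor}, the equation $A_\lambda(\xi)u=f$ is equivalent to the system
\begin{equation}\label{system}
v'+(b+w)v=g,\qquad wu-u'=v .
\end{equation}

\emph{Existence.} Define
\[
v(s)=\int_{-\infty}^se^{-\int_r^s(b+w)}g(r)\,dr,\qquad u(s)=\int_s^\infty e^{-\int_s^rw}\,v(r)\,dr ,
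\]
and let $G=\rho(1+h)|v|$. From \eqref{forward}, \eqref{backward} and \eqref{maximal} we get
\begin{align*}
G(s)&\le\int_{-\infty}^sK(r,s)F(r)\,dr\le C\M F(s),\\
(\rho h^2|u|)(s)&\le\int_s^\infty E(s,r)\,(\rho h^2|v|)(r)\,dr\le\int_s^\infty K(s,r)G(r)\,dr\le C\M\M F(s).
\end{align*}
Since $\M$ is bounded on $L^p(\R)$, the same estimates show that both integrals converge absolutely for almost every $s$, and hence for every $s$. So $u\in W^{2,p}_{loc}$ and \eqref{system} holds.

The identity $u'=wu-v$ and the bound $(1+h)|w|\le Ch^2$ give
\[
\rho(1+h)|u'|\le C\rho h^2|u|+G .
\]
The identity $u''=Vu-bu'-g$ gives
\[
\rho|u''|\le C\rho h^2|u|+C\rho(1+h)|u'|+F .
\]
As $F\le\M F\le\M\M F$ almost everywhere, we conclude that $\rho U\le C\M\M F$. By \eqref{dictionary}, $u$ belongs to $Y$ and satisfies the estimate in \eqref{pointwise}.

\emph{Uniqueness.} Let $u\in Y$ solve \eqref{system} with $g=0$. Since $|w|\le Ch^2$, we have $\rho v\in L^p(\R)$ by \eqref{dictionary}. The first equation, \eqref{forward} and $E\le1$ show that $\rho|v|$ is nonincreasing. A monotone function in $L^p(\R)$ vanishes, so $v=0$. Then $u'=wu$, and $\rho h^2|u|$ is nondecreasing by \eqref{backward}. This function also lies in $L^p(\R)$, so $u=0$.
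\end{proof}

\section{Multipliers}\label{sec-mult}

For $T\in\mathcal T$, $\lambda\in\Lambda$ and $\xi\neq0$, let
\[
M_T(\lambda,\xi)=T_\lambda(\xi)A_\lambda(\xi)^{-1}\in B(X).
\]
The maps $T_\lambda$ and $A_\lambda$ are polynomials in $\xi$ with values in $B(Y,X)$. By Proposition \ref{1d}, $A_\lambda(\xi)^{-1}\in B(X,Y)$ and $M_T(\lambda,\xi)$ are therefore smooth functions of $\xi\in\R^N\setminus\{0\}$.

\begin{prop}\label{Rbound}
For every $T\in\mathcal T$, the family
\[
\big\{\xi^\beta D_\xi^\beta M_T(\lambda,\xi):\ \lambda\in\Lambda,\ \xi\ne0,\ \beta\in\{0,1\}^N\big\}
\]
is $\mathcal R$-bounded on $X$.
\end{prop}

\begin{proof}
Consider first $\beta=0$. By \eqref{pointwise} and two applications of Theorem \ref{FS}, for any finite choice of $\lambda_k,\xi_k,f_k$ we have
\begin{align*}
\Big\|\Big(\sum_k|M_T(\lambda_k,\xi_k)f_k|^2\Big)^{\frac12}\Big\|_X
&\le C\Big\|\Big(\sum_k\big(\M\M(y^\theta f_k)\big)^2\Big)^{\frac12}\Big\|_{L^p(\R)}\\
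&\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{\frac12}\Big\|_X .
\end{align*}

Next, $A_\lambda(\xi)=\sum_{S\in\mathcal T}a_SS_\lambda(\xi)$, with constants $a_S$ independent of $\lambda$ and $\xi$. Each $S_\lambda(\xi)$ is a monomial in $\xi$, so $\xi_jD_{\xi_j}S_\lambda=n_{S,j}S_\lambda$ with $n_{S,j}\in\{0,1,2\}$. The rule $D_{\xi_j}(A_\lambda^{-1})=-A_\lambda^{-1}(D_{\xi_j}A_\lambda)A_\lambda^{-1}$ now gives
\[
\xi_jD_{\xi_j}M_T=n_{T,j}M_T-\sum_{S\in\mathcal T}a_S\,n_{S,j}\,M_TM_S .
\]
For $\beta\in\{0,1\}^N$ we have $\xi^\beta D^\beta_\xi=\prod_j(\xi_jD_{\xi_j})^{\beta_j}$. By the Leibniz rule, $\xi^\beta D_\xi^\beta M_T$ is thus a finite linear combination of products of the operators $M_S$, with coefficients independent of $\lambda$ and $\xi$. The claim follows from the case $\beta=0$.
\end{proof}

\section{The operator $\mathcal L$ in $L^p_m$}\label{sec-L}

For a Banach space $Z$, let $\mathcal S_0(Z)$ be the space of functions $u:\R^N\to Z$ whose Fourier transform belongs to $C_c^\infty(\R^N\setminus\{0\};Z)$. By Lemma \ref{density}, $\mathcal S_0(X)$ is dense in $L^p_m$ and $\mathcal S_0(Y)$ is dense in $W$.

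\begin{proof}[Proof of the main theorem]
Let $\lambda\in\Lambda$. By Proposition \ref{Rbound} and Theorem \ref{GW}, the Fourier multiplier operators $\Op(M_T(\lambda,\cdot))$ are bounded on $L^p_m$, and they form an $\mathcal R$-bounded family as $\lambda$ varies.

On $\mathcal S_0(Y)$, the operator $\lambda-\mathcal L$ acts as $\hat u(\xi)\mapsto A_\lambda(\xi)\hat u(\xi)$. Since $A_\lambda(\xi)^{-1}$ is smooth for $\xi\ne0$, this is a bijection from $\mathcal S_0(Y)$ onto $\mathcal S_0(X)$. Moreover
\begin{equation}\label{representation}
Tu=\Op(M_T(\lambda,\cdot))\,(\lambda-\mathcal L)u\qquad(T\in\mathcal T)
\end{equation}
for $u\in\mathcal S_0(Y)$. Both sides are continuous from $W$ to $L^p_m$, so \eqref{representation} holds for all $u\in W$. Hence
\[
\sum_{T\in\mathcal T}\|Tu\|_{L^p_m}\le C\|(\lambda-\mathcal L)u\|_{L^p_m},\qquad u\in W .
\]
The left-hand side is a norm defining the topology of $W$. Thus $\lambda-\mathcal L:W\to L^p_m$ is injective and has closed range. The range contains $\mathcal S_0(X)$, so it is all of $L^p_m$.

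Taking $T=\lambda$ in \eqref{representation}, we see that $\{\lambda(\lambda-\mathcal L)^{-1}:\lambda\in\Lambda\}$ is $\mathcal R$-bounded. The domain $W$ contains $C_c^\infty(\R^{N+1}_+)$, so it is dense in $L^p_m$. Theorem \ref{Weis} completes the proof.
\end{proof}

\begin{os}\label{N0}
If $N=0$, the exponent $\alpha_1$ appears neither in $\mathcal L$ nor in $W$, and we may take $\alpha_1=0$ without losing \eqref{hyp}. Then $Y=W$, and Sections \ref{sec-riccati} and \ref{sec-1d} hold as written with $\xi=0$. The case $\beta=0$ of Proposition \ref{Rbound} verifies the hypothesis of Theorem \ref{Weis} directly.
\end{os}

\section{Appendix A: Tools from harmonic analysis}

Here $\Sigma$ is a $\sigma$-finite measure space and $1<p<\infty$. A family $\mathcal K\subset B(L^p(\Sigma))$ is $\mathcal R$-bounded if
\[
\Big\|\Big(\sum_k|S_kf_k|^2\Big)^{\frac12}\Big\|_p\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{\frac12}\Big\|_p
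\]
for all finite choices of $S_k\in\mathcal K$ and $f_k\in L^p(\Sigma)$. On $L^p$ spaces this is equivalent to the definition by random sums \cite[Remark 2.9]{KW}. Finite unions, sums and products of $\mathcal R$-bounded families are $\mathcal R$-bounded.

If $\varphi\ge0$ is nonincreasing on $(0,\infty)$, then $\varphi(|\cdot|)$ is a superposition of characteristic functions of centred intervals. Therefore
\begin{equation}\label{majorant}
\int_\R\varphi(|s-r|)\,|F(r)|\,dr\le2\|\varphi\|_{L^1(0,\infty)}\,\M F(s).
\end{equation}

\begin{teo}[Fefferman and Stein \cite{FS}]\label{FS}
There is $C=C(p)$ such that, for every finite family $(F_k)$ in $L^p(\R)$,
\[
\Big\|\Big(\sum_k(\M F_k)^2\Big)^{\frac12}\Big\|_{L^p(\R)}\le C\Big\|\Big(\sum_k|F_k|^2\Big)^{\frac12}\Big\|_{L^p(\R)} .
\]
\end{teo}

We write $\Op(M)=\mathcal F^{-1}M\mathcal F$, where $\mathcal F$ is the Fourier transform on $\R^N$. The next result holds in UMD spaces with property $(\alpha)$, and we state it for $L^p(\Sigma)$.

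\begin{teo}[Girardi and Weis {\cite[Theorem 3.2]{GW}}]\label{GW}
Let $\mathcal K\subset B(L^p(\Sigma))$ be $\mathcal R$-bounded. Consider all $M\in C^N(\R^N\setminus\{0\};B(L^p(\Sigma)))$ such that $\xi^\beta D^\beta_\xi M(\xi)\in\mathcal K$ for every $\xi\ne0$ and $\beta\in\{0,1\}^N$. The corresponding operators $\Op(M)$ extend to an $\mathcal R$-bounded family on $L^p(\R^N;L^p(\Sigma))$.
\end{teo}

A semigroup $(e^{t\mathcal A})$ on a Banach space $Z$ has maximal regularity if, for $1<r<\infty$, $0<t_0<\infty$ and $f\in L^r(0,t_0;Z)$, the mild solution of $D_tu=\mathcal Au+f$, $u(0)=0$, lies in $W^{1,r}(0,t_0;Z)\cap L^r(0,t_0;D(\mathcal A))$. In the following statement, the first conclusion is the classical generation theorem for analytic semigroups.

\begin{teo}[Weis {\cite[Theorem 4.2]{Weis}}, see also {\cite[Theorem 1.11]{KW}}]\label{Weis}
Let $\mathcal A$ be a densely defined operator in $L^p(\Sigma)$ whose resolvent set contains $\Lambda$. If $\{\lambda(\lambda-\mathcal A)^{-1}:\lambda\in\Lambda\}$ is $\mathcal R$-bounded, then $\mathcal A$ generates a bounded analytic semigroup, and this semigroup has maximal regularity.
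\end{teo}

\section{Appendix B: Density in the weighted spaces}

\begin{lem}\label{density}
$\mathcal S_0(X)$ is dense in $L^p_m$, and $\mathcal S_0(Y)$ is a dense subspace of $W$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(\R^N)$ equal to $1$ near the origin. Put $\chi_n(\xi)=\chi(\xi/n)-\chi(n\xi)$ and $\Pi_n=\Op(\chi_n)$. Then $\chi_n\in C_c^\infty(\R^N\setminus\{0\})$, and $\Pi_n$ is the convolution in $x$ with a difference of two kernels whose $L^1$ norms do not depend on $n$. The first kernel is an approximate identity. The second tends to $0$ in $L^p(\R^N)$, because $p>1$. Hence the $\Pi_n$ are uniformly bounded on $L^p_m$, and $\Pi_nf\to f$ for $f\in C_c^\infty(\R^N;X)$. For such $f$ we have $\Pi_nf\in\mathcal S_0(X)$. This proves the first assertion, and it also shows that $\Pi_n\to I$ strongly on $L^p_m$.

Each operator in \eqref{list} is an $x$-derivative of order at most two followed by a bounded operator from $Y$ to $X$. So $W^{2,p}(\R^N;Y)$ embeds continuously into $W$, and in particular $\mathcal S_0(Y)\subset W$.

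Let $u\in W$. Since $\Pi_n$ commutes with every $T\in\mathcal T$, we have $\Pi_n^2u\to u$ in $W$. It remains to approximate $\Pi_n^2u$ for fixed $n$. With $\psi=-\chi_n/|\xi|^2\in C_c^\infty(\R^N)$, the functions
\begin{align*}
y^{\alpha_1}\Pi_nu&=\Op(\psi)\big(y^{\alpha_1}\Delta_xu\big),\\
y^{\frac{\alpha_1+\alpha_2}2}D_y\Pi_nu&=\sum_j\Op(i\xi_j\psi)\big(y^{\frac{\alpha_1+\alpha_2}2}D_{x_jy}u\big)
\end{align*}
belong to $L^p_m$. The other four expressions in the definition of $Y$ are controlled directly by the norm of $W$. By Fubini's theorem, $\Pi_nu\in L^p(\R^N;Y)$. Choose $v_k\in C_c^\infty(\R^N;Y)$ converging to $\Pi_nu$ in $L^p(\R^N;Y)$. Then $\Pi_nv_k\in\mathcal S_0(Y)$, and $\Pi_nv_k\to\Pi_n^2u$ in $W^{2,p}(\R^N;Y)$, hence in $W$.
\end{proof}

\end{document}
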